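\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{con}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F_2}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fq}{\mathfrak q}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title[A logarithmic bound for the hit problem]
{A logarithmic bound in Sum's formula\\ for the Peterson hit problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 55S10; Secondary 55S05, 13A50}
\keywords{Steenrod algebra, Peterson hit problem, Dickson and M\`ui invariants}

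\begin{abstract}
Let $QP_k$ be the space of indecomposables of $\F[x_1,\dots,x_k]$ over the Steenrod algebra. In the degrees $n$ with $\mu(n)=k-1$, Sum proved the formula $\dim(QP_k)_n=(2^k-1)\dim(QP_{k-1})_m$ when the least exponent $d$ of $n$ is at least $k-1$. We show that $d\ge 4\lceil\log_2k\rceil+6$ is enough. The formula comes from the bijectivity of the restriction to the $2^k-1$ hyperplanes. We prove that this restriction is surjective for $d\ge\lceil\log_2k\rceil+1$, and that this last bound is best possible for every $k$.
\end{abstract}
\maketitle

\section{Introduction and statement of results}\label{s1}

The mod 2 cohomology of an elementary abelian 2-group of rank $k$ is the algebra $P_k=\F[x_1,\dots,x_k]$, with generators of degree one. The Steenrod algebra $\cA$ acts on it, the total square $Sq=\sum_i Sq^i$ being the ring endomorphism with $Sq(x_j)=x_j+x_j^2$. For a graded $\cA$-module $M$ we write $QM=M/\cA^+M$, and we call the elements of $\cA^+M$ \emph{hit}. Peterson's hit problem asks for a basis of $QP_k$. It was solved by Peterson \cite{pe} for $k\le2$, by Kameko \cite{ka} for $k=3$ and by Sum \cite{su2} for $k=4$. The books \cite{wwb} give a full account of the subject.

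Let $\alpha(n)$ be the number of ones in the binary expansion of $n$, and let $\mu(n)$ be the least $s$ with $\alpha(n+s)\le s$. Wood \cite{wo} proved that $(QP_k)_n=0$ if $\mu(n)>k$. Kameko \cite{ka} proved that $(QP_k)_n\cong(QP_k)_{(n-k)/2}$ if $\mu(n)=k$. The first case left open by these two theorems is $\mu(n)=k-1$, that is,
\begin{equation}\label{e:n}
n=\sum_{i=1}^{k-1}(2^{d_i}-1),\qquad d_1>d_2>\dots>d_{k-2}\ge d_{k-1}>0.
\end{equation}
For such a degree we put
\[
d=d_{k-1},\qquad m=\sum_{i=1}^{k-2}(2^{d_i-d}-1).
\]
After work of Crabb and Hubbuck \cite{ch}, Repka and Selick \cite{rs} and Nam \cite{na}, and his own paper \cite{su1}, Sum obtained the following result.

\begin{thm}[{Sum \cite[Theorem 1.3]{su2}}]\label{t:sum}
If $d\ge k-1\ge3$, then
\begin{equation}\label{e:sum}
\dim(QP_k)_n=(2^k-1)\dim(QP_{k-1})_m.
\end{equation}
\end{thm}

As far as we know, the hypothesis $d\ge k-1$ has not been weakened since; the theorem is used in this form in \cite{su3}. For arbitrary $d$ there is Mothebe's lower bound $\sum_{i=1}^{\min\{k,d\}}\binom ki\dim(QP_{k-1})_m$ (see \cite{mo} and \cite[Section 3]{su2}). When the $d_i$ are pairwise distinct, Walker and Wood bounded $\dim(QP_k)_n$ from above by means of Young tableaux \cite{ww1} and from below by means of flags \cite{ww2}, and their lower bound is stable from $d=2$ on.

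The factor $2^k-1$ in \eqref{e:sum} counts the nonzero linear forms $w\in P_k$. Reduction modulo these forms gives a homomorphism of $GL_k(\F)$-modules
\[
\rho_n:(QP_k)_n\longrightarrow\bigoplus_{w\ne0}Q\big(P_k/(w)\big)_n .
\]
Each summand is a copy of $(QP_{k-1})_n$, which is isomorphic to $(QP_{k-1})_m$ by $d$ applications of Kameko's theorem. So the target of $\rho_n$ has the dimension on the right of \eqref{e:sum}. The maps with which Sum tests linear independence are the components of $\rho_n$, and his proof shows that $\rho_n$ is bijective for $d\ge k-1\ge3$.

Our main theorem says that the true bound on $d$ is logarithmic in $k$.

\begin{thm}\label{t:main}
Let $k\ge3$ and $\ell=\lceil\log_2k\rceil$, and let $n$ be as in \eqref{e:n}.

{\rm i)} If $d\ge4\ell+6$, then $\rho_n$ is an isomorphism. Hence
\[
\dim(QP_k)_n=(2^k-1)\dim(QP_{k-1})_m .
\]

{\rm ii)} If $d\ge\ell+1$, then $\rho_n$ is an epimorphism. Hence
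\[
\dim(QP_k)_n\ge(2^k-1)\dim(QP_{k-1})_m .
\]

{\rm iii)} If $1\le d\le\ell$ and $n=2^{k+d-2}-k+1$, then $n$ has the form \eqref{e:n} with $d_{k-1}=d$, and $\rho_n$ is not an epimorphism.
\end{thm}

No condition is placed on the gaps between the $d_i$. In particular $d_{k-2}=d_{k-1}$ is allowed, and the examples in part iii) are of this kind. Part i) goes beyond Theorem \ref{t:sum} for all $k\ge28$, and part ii) gives a new lower bound for all $k\ge6$.

Parts ii) and iii) determine exactly the least bound on $d$ which ensures surjectivity. For bijectivity the least bound lies between $\ell+1$ and $4\ell+6$, and we have not been able to close this gap. We expect the smaller value to be the right one.

\begin{con}\label{c:main}
If $d\ge\lceil\log_2k\rceil+1$, then $\rho_n$ is an isomorphism.
\end{con}

For $k=4,5$ this is Sum's result. Note also that part iii) is a statement about the map $\rho_n$. We do not exclude that its kernel and cokernel happen to have the same dimension in some of those degrees.

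Our proof makes no use of admissible monomials. It is based on the ideals generated by the powers of the top Dickson invariant $\Delta_r$, the product of all nonzero linear forms in $P_r$. The first ingredient is a theorem of Wood's type for these ideals.

\begin{thm}\label{t:wood}
Let $r,c\ge1$ and $n\ge0$. If $\alpha(n+r-1)>r-1+\log_2(rc)$, then every polynomial of degree $n$ in $P_r$ is the sum of a hit polynomial and a multiple of $\Delta_r^c$.
\end{thm}

The second ingredient, Proposition \ref{p:ext}, says that in suitable degrees a multiple of $\Delta_r^2$ which is hit in $P_r$ is already hit inside the ideal $\Delta_r^2P_r$. We prove it by extending linear functionals across the rational subspaces of $\F^r$, one dimension at a time. At each step the high binary digits of $n+r-1$ control the directions along a subspace, and the low digits control the directions transverse to it.

Section \ref{s2} collects the background material. In Section \ref{s3} we state two propositions, deduce Theorem \ref{t:main}, and prove the first proposition together with Theorem \ref{t:wood}. The second proposition is proved in Section \ref{s4}.

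\section{Preliminaries}\label{s2}

\begin{defn}
A \emph{primitive of degree $n$} on a graded $\cA$-module $M$ is a linear map $M\to\F$ which vanishes on $\cA^+M$ and in all degrees other than $n$.
\end{defn}

These maps form the dual of $(QM)_n$. We use two facts without comment. If $M$ has a finite filtration by submodules, then $\dim(QM)_n$ is at most the sum of the corresponding dimensions for the layers. If primitives on two submodules agree on the intersection, then they define a primitive on the sum.

Let $\chi$ be the conjugation of $\cA$. The operation $\chi(Sq)$ is multiplicative, and $\chi(Sq)(w)=\sum_{i\ge0}w^{2^i}$ for a linear form $w$. Let $R$ be an algebra over $\cA$, and let $M$ be a module over both $R$ and $\cA$ which satisfies the Cartan formula. The $\chi$-trick of Wood \cite{wo} is the congruence
\begin{equation}\label{e:chi}
f\,Sq^i(g)\equiv\chi(Sq^i)(f)\,g\pmod{\cA^+M},\qquad f\in R,\ g\in M.
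\end{equation}

Kameko's map $\kappa:P_k\to P_k$ is the linear map which sends $x_1\cdots x_kf^2$ to $f$ and kills the monomials having an even exponent. It is surjective, and it satisfies $\kappa Sq^{2i}=Sq^i\kappa$, $\kappa Sq^{2i+1}=0$ and $\kappa(g^2f)=g\kappa(f)$.

\begin{nota}
We write $W_k$ for the space of linear forms in $P_k$. For $A\subset\{1,\dots,k\}$, let $W_A$ and $P_A$ be the subspace and the subalgebra generated by the $x_i$ with $i\in A$. The Moore determinant
\[
\Delta(z_1,\dots,z_b)=\det\big(z_j^{2^{i-1}}\big)_{1\le i,j\le b}
\]
is the product of all nonzero $\F$-linear combinations of $z_1,\dots,z_b$. We put $\Delta_A=\Delta(x_i:i\in A)$, $\Delta_\emptyset=1$ and $\Delta_k=\Delta(x_1,\dots,x_k)$. Following M\`ui \cite{mu}, let
\[
V_A(z)=\prod_{w\in W_A}(z+w).
\]
\end{nota}

The polynomial $V_A$ is additive and monic of degree $2^{|A|}$. Its coefficients lie in $P_A$, and the coefficient of $z$ is $\Delta_A$. Grouping linear forms into cosets of $W_A$ gives
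\begin{equation}\label{e:coset}
\Delta_{A\cup G}=\Delta_A\,\Delta\big(V_A(x_j):j\in G\big)\qquad\text{if }A\cap G=\emptyset.
\end{equation}
For $k\ge1$ the power sums $\sigma_e=\sum_{w\in W_k}w^e$ satisfy
\begin{equation}\label{e:power}
\Delta_k\mid\sigma_e\quad(e\ge0),\qquad \sigma_{2^k-1}=\Delta_k .
\end{equation}
Indeed, the terms for $w$ and $w+v$ cancel modulo a nonzero linear form $v$. The second formula follows on expanding $w^{2^k-1}=\prod_{i<k}w^{2^i}$.

\begin{defn}
An \emph{Euler class} in $P_k$ is a product $u$ of nonzero linear forms. Its \emph{multiplicities} are the exponents $\nu_w(u)\ge0$ of all the nonzero forms $w\in W_k$ in $u$.
\end{defn}

If $u=w_1\cdots w_e$, then $Sq(uf)=u\,Sq(f)\prod_i(1+w_i)$. So $uP_k$ is an $\cA$-submodule of $P_k$, and the same formula gives the following lemma.

\begin{lem}\label{l:layer}
Let $u\in P_k$ be an Euler class and let $L\subset W_k$ be a subspace of dimension $j$. Then
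\[
uP_k/uLP_k\cong\Sigma^B\bar uP_{k-j}
\]
as $\cA$-modules. Here $B$ is the number of linear factors of $u$ which lie in $L$, and $\bar u$ is the image in $P_k/LP_k\cong P_{k-j}$ of the product of the other factors. If $L=\{0,w\}$, then $B=\nu_w(u)$, and the multiplicities of $\bar u$ are the sums $\nu_v(u)+\nu_{v+w}(u)$ with $v\notin L$.
\end{lem}

Let $Sq^R$, $R=(r_1,r_2,\dots)$, be Milnor's basis of $\cA$, dual to the monomials $\xi^R$ \cite{mi}, and put $|R|=\sum r_i$. If $g(z)=\sum_{i\ge0}\gamma_iz^{2^i}$ is an additive polynomial and $f\in P_k$ is homogeneous, then
\begin{equation}\label{e:milnor}
f^g:=f\big(g(x_1),\dots,g(x_k)\big)=\sum_R\gamma_0^{\deg f-|R|}\gamma_1^{r_1}\gamma_2^{r_2}\cdots Sq^R(f),
\end{equation}
because both sides are multiplicative in $f$ and they agree on the variables. We write $P^e_j$ for the element dual to $\xi_j^{2^e}$; it has degree $2^{e+j}-2^e$. Milnor's coproduct formula gives
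\begin{equation}\label{e:copr}
\langle\Theta'\Theta'',\xi_j^{2^e}\rangle=\sum_{i=0}^j\langle\Theta',\xi_{j-i}^{2^{e+i}}\rangle\langle\Theta'',\xi_i^{2^e}\rangle .
\end{equation}

For $t\ge1$, let $\cD_t$ be the span of the $Sq^R$ with all $r_i<2^t$. This is the normal sub-Hopf algebra of $\cA$ dual to $\F[\xi_1,\xi_2,\dots]/(\xi_i^{2^t})$; see \cite[Chapter 15]{ma}. The ideal $\cA\cD_t^+=\cD_t^+\cA$ contains every homogeneous element whose degree is not divisible by $2^t$. The action of $\cD_t$ on $P_k$ commutes with multiplication by $2^t$-th powers. By Milnor's product formula, $Sq^RSq^{R'}$ equals $\prod_i\binom{r_i+r_i'}{r_i}Sq^{R+R'}$ up to terms $Sq^{R''}$ with $|R''|<|R|+|R'|$. Hence the products of distinct elements $P^e_j$ with $e<t$, written in order of increasing degree, form a basis of $\cD_t$.

The next lemma shows that a primitive is invariant under certain substitutions with nonconstant coefficients. Its proof uses the description of the dual of a polynomial algebra by inverse polynomials, for which see \cite{ms}.

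\begin{lem}\label{l:subst}
Let $A\subset\{1,\dots,k\}$, and let $M\subset P_k$ be a graded $\cA$-submodule with $P_AM\subset M$. Let $\Lambda=\F[\eta]/(\eta^N)$, and let $g(z)=\sum_i\gamma_iz^{2^i}$ be an additive polynomial over $P_A\otimes\Lambda$ such that $g(z)\equiv z\pmod\eta$ and $g(x_i)=x_i$ for $i\in A$. If $\theta$ is a primitive of degree $n$ on $M$, extended $\Lambda$-linearly, then
\[
\theta(f^g)=\theta\big(\gamma_0^{\,n+|A|}f\big)\qquad\text{for all }f\in M.
\]
\end{lem}

\begin{proof}
By \eqref{e:milnor}, $f^g$ lies in $M\otimes\Lambda$. Let $H$ be the quotient of $\F[x_i^{\pm1}:i\in A]$ by the span of the monomials having a non-negative exponent. It is a module over $P_A$ and over $\cA$. The coefficient of $\prod_{i\in A}x_i^{-1}$ defines a primitive $\operatorname{res}$ of degree $-|A|$ on $H$, since $\binom{-1-j}{j}$ is even for $j>0$. The pairing $(h,h')\mapsto\operatorname{res}(hh')$ between $P_A$ and $H$ is perfect in each degree. So there is a unique $P_A$-linear map $\hat\theta:M\to H$ with $\operatorname{res}\circ\hat\theta=\theta$, and it lowers degrees by $n+|A|$. Applying \eqref{e:chi} in $H$ and in $M$, we get
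\[
\operatorname{res}\big(h\,Sq^j\hat\theta(f)\big)=\theta\big(\chi(Sq^j)(h)f\big)=\theta(h\,Sq^jf)\qquad(h\in P_A).
\]
Thus $\hat\theta$ is $\cA$-linear.

Formula \eqref{e:milnor} also holds for Laurent polynomials: $\gamma_0$ is a unit, and the sum is finite because the other $\gamma_i$ are nilpotent. As $g$ fixes the $x_i$ with $i\in A$, the right side of \eqref{e:milnor} defines the identity operator on $H$. Hence, for homogeneous $f\in M$,
\[
\hat\theta(f^g)=\sum_R\gamma_0^{\deg f-|R|}\gamma_1^{r_1}\gamma_2^{r_2}\cdots Sq^R\hat\theta(f)=\gamma_0^{\,n+|A|}\hat\theta(f).
\]
Applying $\operatorname{res}$ proves the lemma.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s3}

The theorem follows from Theorem \ref{t:wood} and the next two propositions.

\begin{prop}\label{p:euler}
Let $b,h\ge0$ and let $u\in P_b$ be an Euler class. Suppose that $h$ and all the multiplicities of $u$ belong to a set of $\delta$ consecutive integers. If $Q(uP_b)_n\ne0$, then
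\[
\alpha(n+b+h)\le b+\log_2(h+1+b\delta).
\]
\end{prop}

\begin{prop}\label{p:ext}
Let $r\ge2$ and $\ell=\lceil\log_2(r+1)\rceil$. If $\alpha(n+r-1)\ge r+4\ell+5$, then every primitive of degree $n$ on $\Delta_r^2P_r$ extends to a primitive on $P_r$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{t:main}]
Put $r=k-1$, so that $2^{\ell-1}\le r<2^\ell$. By \eqref{e:n} we have $n+r-1=\sum_{i<r}2^{d_i}+(2^d-1)$, and therefore
\begin{equation}\label{e:alpha}
\alpha(n+r-1)=r-1+d.
\end{equation}

We begin with part ii). Here $d>\log_2(2r)$. By \eqref{e:alpha} and Theorem \ref{t:wood} with $c=2$, the space $(QP_r)_n$ is spanned by multiples of $\Delta_r^2$. The polynomial $\Delta_k/w$ maps to $\Delta_r^2$ in $P_k/(w)\cong P_r$, and to zero in $P_k/(w')$ for $w'\ne w$. So the image of $\rho_n$ contains each summand of the target.

For part i) it is now enough to show that $\dim(QP_k)_n\le(2^k-1)\dim(QP_r)_n$. Apply Lemma \ref{l:subst} with $M=P_k$, $A=\{1,\dots,k\}$, $N=2$ and $g(z)=z+\eta V_A(z)$. Then $f^g=f$ and $\gamma_0=1+\eta\Delta_k$. Since $n+k$ is odd, every primitive of degree $n$ on $P_k$ vanishes on $\Delta_kP_k$. Thus $(QP_k)_n=Q(P_k/\Delta_kP_k)_n$.

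Multiply the factors of $\Delta_k$ together one at a time. By Lemma \ref{l:layer}, this filters $P_k/\Delta_kP_k$ with $2^k-1$ layers of the form $uP_r$, where $u$ divides $\Delta_r^2$. So it suffices to show, for each such $u$, that every primitive $\theta$ of degree $n$ on $uP_r$ extends to $P_r$.

By \eqref{e:alpha} and Proposition \ref{p:ext}, some primitive $\phi$ on $P_r$ agrees with $\theta$ on $\Delta_r^2P_r$. Then $\theta-\phi$ is a primitive on $uP_r/\Delta_r^2P_r$. By Lemma \ref{l:layer}, this module is filtered with layers $\Sigma^\nu\bar uP_{r-1}$, where $\nu\le1$ and the multiplicities of $\bar u$ are at most $4$. Since $d>\log_2(5r)$, Proposition \ref{p:euler} with $h=\nu$ and $\delta=5$ shows that no layer has a nonzero primitive of degree $n$. Hence $\phi$ extends $\theta$, and part i) is proved.

In part iii) we have $n+r=2^{r+d-1}$. This is \eqref{e:n} with $d_i=r+d-1-i$ for $i<r$ and $d_r=d$. Write $2^{r+d-1}$ as a sum of $2^{d-1}\le r$ copies of $2^r$, and split terms in half until there are $r$ of them. We get $n+r=2^{c_2}+\dots+2^{c_k}$ with $0\le c_i\le r$. Put $c_1=r$, and let $\zeta(f)$ be the coefficient of $\prod_ix_i^{2^{c_i}-1}$ in $f\in P_k$. The map $\zeta$ is a primitive, because $\binom{2^c-1-j}{j}$ is even for $0<j<2^c$. For each nonzero $w\in W_k$ define
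\[
\theta_w(f)=\zeta\big(w^{2^r-1}f\big).
\]
As $w^{2^r}$ is a sum of powers $x_i^{2^r}$, the map $\zeta$ vanishes on $w^{2^r}P_k$. So $\theta_w$ vanishes on $wP_k$. It also vanishes on hit elements by \eqref{e:chi}, since $\chi(Sq^j)(w^{2^r-1})$ is a multiple of $w^{2^r}$ for $j>0$. Thus $\theta_w$ is a primitive of degree $n$ on $P_k/(w)$, and clearly $\theta_{x_1}\ne0$. On the other hand, $\sum_ww^{2^r-1}=0$ by \eqref{e:power}, because $2^r-1<\deg\Delta_k$. So $(\theta_w)_w$ is a nonzero functional on the target of $\rho_n$ which vanishes on the image. The theorem is proved.
\end{proof}

\subsection{Proof of Proposition \ref{p:euler}}

The following lemma adapts Wood's argument \cite{wo} to the ideals $\Delta_b^cP_b$. The point is that a factor $\Delta_b^h$ can be replaced by only $\alpha(h)$ auxiliary variables.

\begin{lem}\label{l:key}
Let $b\ge1$ and $h,p\ge0$. If a primitive $\theta$ of degree $n$ on $\Delta_b^{h+p}P_b$ does not vanish on $\Delta_b^{h+2p}P_b$, then $\alpha(n+b+h)\le b+\alpha(h)$.
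\end{lem}

\begin{proof}
Write $h=2^{e_1}+\dots+2^{e_s}$ with $s=\alpha(h)$. Take new variables $t_1,\dots,t_s$ of degree one, and consider the $\cA$-algebra $R=P_b[t_1^{2^{e_1}},\dots,t_s^{2^{e_s}}]$. Let $\tau:R\to P_b$ be the sum of all the substitutions $(t_1,\dots,t_s)\mapsto(w_1,\dots,w_s)\in W_b^s$. It is linear over $\cA$ and over $P_b$, and
\[
\tau\Big(\prod_jt_j^{2^{e_j}a_j}\Big)=\prod_j\sigma_{a_j}^{2^{e_j}}.
\]
By \eqref{e:power}, $\tau$ maps $\Delta_b^pR$ into $\Delta_b^{h+p}P_b$. So $\theta\tau$ is a primitive on $\Delta_b^pR$.

By hypothesis there are a monomial $y$ and a product $X$ of $i\le b$ distinct variables such that $\theta(\Delta_b^{h+2p}Xy^2)\ne0$. Put
\[
Z=X\prod_jt_j^{2^{e_j}},\qquad Y=\Delta_b^p\,y\prod_jt_j^{2^{e_j}(2^{b-1}-1)},\qquad l=\deg Y.
\]
Then $\tau(ZY^2)=\Delta_b^{h+2p}Xy^2$ by \eqref{e:power}, and $Y^2=Sq^l(Y)$. Formula \eqref{e:chi}, applied in $\Delta_b^pR$, shows that $\chi(Sq^l)(Z)\ne0$. The exponents of the $i+s$ variables in any term of $\chi(Sq)(Z)$ are powers of 2, so $\alpha(l+\deg Z)\le i+s$. Since $\deg Z=i+h$ and $n=2l+\deg Z$, this says that $\alpha(n+i+h)\le i+s$. Adding $b-i$ to a number raises $\alpha$ by at most $b-i$, and the lemma follows.
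\end{proof}

\begin{proof}[Proof of Proposition \ref{p:euler}]
We use induction on $b$. If $b=0$, then $n=0$, and $\alpha(h)\le\log_2(h+1)$. Let $b\ge1$. Write the given set of integers as $[h-e,h+p]$, so that $e,p\ge0$ and $\delta=p+e+1$. Let $\theta$ be a nonzero primitive of degree $n$ on $uP_b$. If $\theta$ does not vanish on $\Delta_b^{h+2p}P_b$, then Lemma \ref{l:key} gives the result.

Otherwise, pass from $u$ to $\Delta_b^{h+2p}$ by multiplying repeatedly by a linear form of least multiplicity. At some step we have an Euler class $u'$ and a form $w$ such that $\theta$ vanishes on $u'wP_b$ but not on $u'P_b$. Put $\nu=\nu_w(u')$. Then $h-e\le\nu<h+2p$, and all the multiplicities of $u'$ lie between $\nu$ and $\max\{\nu+1,h+p\}$. By Lemma \ref{l:layer}, $Q(\bar uP_{b-1})_{n-\nu}\ne0$ for an Euler class $\bar u$ whose multiplicities lie between $2\nu$ and $2\max\{\nu+1,h+p\}$.

Put $h'=h+\nu+1\le2h+2p$. We have
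\[
2\nu-h'\ge-e-1,\qquad 2(\nu+1)-h'\le2p,\qquad 2(h+p)-h'\le2p+e.
\]
So $h'$ and the multiplicities of $\bar u$ lie in $[h'-e-1,h'+2p+e]$, which consists of $2\delta$ integers. Since $(n-\nu)+(b-1)+h'=n+b+h$, the inductive hypothesis gives
\[
\alpha(n+b+h)\le b-1+\log_2\big(h'+1+2(b-1)\delta\big)\le b+\log_2(h+1+b\delta).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{t:wood}}

Suppose that a nonzero primitive $\theta$ of degree $n$ on $P_r$ vanishes on $\Delta_r^cP_r$. Let $q=2^s$. Then $\theta\kappa^s$ is a nonzero primitive of degree $n'=q(n+r)-r$ which vanishes on $\Delta_r^{qc}P_r$.

Pass from $1$ to $\Delta_r^{qc}$ as in the last proof. We find $\nu<qc$ and an Euler class $\bar u$, with multiplicities between $2\nu$ and $2\nu+2$, such that $Q(\bar uP_{r-1})_{n'-\nu}\ne0$. Proposition \ref{p:euler} with $h=\nu$ and $\delta=\nu+3\le qc+2$ gives
\[
\alpha(n+r-1)+s=\alpha(n'+r-1)\le r-1+\log_2\big(r(qc+2)\big).
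\]
Letting $s$ tend to infinity, we get $\alpha(n+r-1)\le r-1+\log_2(rc)$. This contradicts the hypothesis, and the theorem is proved.\qed

\section{Proof of Proposition \ref{p:ext}}\label{s4}

In this section $\theta$ is a primitive of degree $n$ on $\Delta_r^2P_r$, and $e_1<e_2<\cdots$ are the positions of the ones in the binary expansion of $n+r-1$. For $1\le b\le r+1$ put
\[
q_b=2^{e_{b+\ell}+2\ell+3},\qquad I_b=\sum_{|A|=r+1-b}\Delta_A^{q_b}P_r ,
\]
where $A$ runs over subsets of $\{1,\dots,r\}$. The ideals $I_b$ are $\cA$-submodules, $I_1=\Delta_r^{q_1}P_r$ and $I_{r+1}=P_r$. We prove the following statement by induction on $b$.
\begin{equation}\label{e:claim}
\text{There is a primitive of degree $n$ on $I_b$ which equals $\theta$ on $\Delta_r^2I_b$.}
\end{equation}
For $b=1$ we restrict $\theta$, and the case $b=r+1$ is the proposition.

From now on we fix $b\le r$ and a primitive $\psi$ on $I_b$ as in \eqref{e:claim}. We put
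\[
a=r-b,\qquad q=q_b,\qquad \bar q=q_{b+1}.
\]
Then $\bar q\ge2q$ and $q\ge2^{b+3\ell+2}\ge\max\{r,2^{b+1}\}$.

Order the subsets with $a$ elements by declaring that $A'<A$ if the least element of their symmetric difference lies in $A'$. For such a subset $A$ and for $j\notin A$, put
\[
y_j=V_A(x_j),\qquad v_j=V_{\{i\in A\,:\,i<j\}}(x_j),\qquad K_A=I_b+\sum_{A'<A}\Delta_{A'}^{\bar q}P_r .
\]
There are $b$ indices $j\notin A$, and $\Delta_Ay_j=\Delta_{A\cup\{j\}}$. The inductive step needs three lemmas.

\begin{lem}\label{l:top}
Let $0\le B\le3bq$, and let $u\in P_a$ be an Euler class whose multiplicities lie between $B$ and $B+2\bar q$. Then $Q(\Sigma^BuP_a)_n=0$.
\end{lem}

\begin{lem}\label{l:inter}
If $|A|=a$, then $K_A\cap\Delta_A^{\bar q}P_r=\sum_{j\notin A}\Delta_A^{\bar q}v_j^qP_r$.
\end{lem}

\begin{lem}\label{l:local}
If $|A|=a$, then there is a primitive $\phi_A$ of degree $n$ on $\Delta_A^{2q}P_r$ which equals $\theta$ on $\Delta_A^{2q}\Delta_r^2P_r$ and equals $\psi$ on $\Delta_A^{2q}y_j^qP_r$ for all $j\notin A$.
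\end{lem}

\begin{proof}[Proof of Proposition \ref{p:ext}]
We run through the sets $A$ in order, and extend $\psi$ to the ideals $K_A+\Delta_A^{\bar q}P_r$ so that it equals $\phi_A$ on $\Delta_A^{\bar q}P_r$. The final extension, restricted to $I_{b+1}$, then satisfies \eqref{e:claim} for $b+1$.

Suppose that $\psi$ has been extended to $K_A$. By Lemma \ref{l:inter}, we must show that $\psi-\phi_A$ vanishes on $u_0P_r$, where $u_0=\Delta_A^{\bar q}v_j^q$ and $j\notin A$. By Lemma \ref{l:local}, this difference is a primitive on
\[
M=u_0P_r\Big/\sum_{l\notin A}u_0y_l^qP_r .
\]

Order $W_A$, and write $y_l^q$ as $q$ successive copies of the ordered product $\prod_{w\in W_A}(x_l+w)$. The partial products filter $P_A[x_l]/(y_l^q)$ with layers which are free over $P_A$. Tensoring these filtrations over $P_A$, we get a finite filtration of $M$. Its layers are $uP_r/uLP_r$, where $L$ is spanned by forms $x_l+w_l$ with $l\notin A$ and $w_l\in W_A$, and
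\[
u=u_0\prod_{l\notin A}\Big(y_l^{i_l}\prod_{w<w_l}(x_l+w)\Big),\qquad 0\le i_l<q.
\]

Put $i=\sum_li_l$. One factor of each $y_l$ lies in $L$, and the others reduce to the factors of $\Delta_A$. At most one factor of $v_j$ lies in $L$, and the others reduce to distinct forms. So, by Lemma \ref{l:layer}, the layer is $\Sigma^B\bar uP_a$ with $B\in\{i,i+q\}$, and the multiplicities of $\bar u$ lie between $\bar q+i$ and $\bar q+i+q+b$. Lemma \ref{l:top} applies to every layer. Hence $(QM)_n=0$, and the proposition follows.
\end{proof}

\subsection{Proof of Lemmas \ref{l:top} and \ref{l:inter}}

\begin{proof}[Proof of Lemma \ref{l:top}]
Choose $0\le\epsilon<\bar q$ so that $\bar q$ divides $n+r+\epsilon$. Put $h=B+b-1+\epsilon$, which lies between $B$ and $B+2\bar q$. The number $(n-B)+a+h=n+r-1+\epsilon$ is obtained from $n+r-1$ by changing to one all the digits in positions below $\log_2\bar q$. At most $(b+\ell)+(2\ell+3)$ of the ones of $n+r-1$ lie in these positions. Therefore
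\[
\alpha\big((n-B)+a+h\big)\ge\log_2\bar q+(r+4\ell+5)-(b+3\ell+3)=a+\ell+2+\log_2\bar q .
\]
On the other hand, for $\delta=2\bar q+1$ we have
\[
h+1+a\delta\le3bq+\bar q+2a\bar q+r\le2(r+1)\bar q\le2^{\ell+1}\bar q .
\]
So $Q(uP_a)_{n-B}=0$ by Proposition \ref{p:euler}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:inter}]
Let $\mathfrak p$ be the ideal generated by the $v_j^q$. We first check that $K_A\subset\mathfrak p$. If $A'<A$ and $j$ is the least element of the symmetric difference, then $v_j$ divides $\Delta_{A'}$. If $|A'|=a+1$, then row operations replace the last row $(x_l^{2^a})_{l\in A'}$ of the determinant $\Delta_{A'}$ by $(V_A(x_l))_{l\in A'}$. Each entry of this row is $0$ or some $y_l$, and $v_l$ divides $y_l$. So $\Delta_{A'}^q\in\mathfrak p$.

Since $v_j^q$ is a monic polynomial in $x_j$ over $P_A$, the module $P_r/\mathfrak p$ is free over $P_A$. Thus $\Delta_A$ is not a zero divisor on it, and $K_A\cap\Delta_A^{\bar q}P_r\subset\Delta_A^{\bar q}\mathfrak p$.

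Conversely, fix $j\notin A$. Put $F=\{i\in A:i<j\}$, $G=(A\setminus F)\cup\{j\}$, $z_l=V_F(x_l)$ for $l\in G$, and $e=\bar q/q$. The sum
\[
\sum_{l\in G}z_l\,\Delta(z_{l'}:l'\in G\setminus\{l\})^e
\]
is the determinant with rows $(z_l),(z_l^e),(z_l^{2e}),\dots$. As a polynomial in the $z_l$, it vanishes whenever they are linearly dependent over $\F$. So it is divisible by $\Delta(z_l:l\in G)$. Multiplying by $\Delta_F^e$ and using \eqref{e:coset}, we get
\[
v_j\Delta_A^e+\sum_{l\in A,\ l>j}z_l\,\Delta_{(A\cup\{j\})\setminus\{l\}}^e\in\Delta_{A\cup\{j\}}P_r .
\]
The sets $(A\cup\{j\})\setminus\{l\}$ in this sum precede $A$. Raising to the power $q$ gives $v_j^q\Delta_A^{\bar q}\in K_A$.
\end{proof}

\subsection{Proof of Lemma \ref{l:local}}

Fix $A$, and write $D=\Delta_A$ and $V=V_A$. Put
\[
s=e_{b+\ell}+1,\qquad t=s+\ell+2,\qquad c=q+2^t,\qquad \cD=\cD_t.
\]
Then $q=2^{t+\ell}$. Since $b+1\le2^\ell$, we have
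\begin{equation}\label{e:size}
b2^s<2^{t-2},\qquad c+b2^t\le2q.
\end{equation}

Let $T=\F[y_j:j\notin A]\subset P_r$. We regard $T$ as a copy of $P_b$. Its own grading, in which each $y_j$ counts one, is called the \emph{weight}. Its own Steenrod action, in which $y_j$ has total square $y_j+y_j^2$, is written $\Theta*f$. In $P_r$ we have $Sq(D)=V(1)D$ and
\[
Sq(y_j)=\prod_{w\in W_A}(x_j+w)(1+x_j+w)=V(1)y_j+y_j^2 .
\]
So the two actions are related, for $f\in T$ of weight $B$, by
\begin{equation}\label{e:two}
Sq(f)=\sum_iV(1)^{B-i}\,(Sq^i*f).
\end{equation}

Put
\[
T'=\F[y_j^{2^t}:j\notin A],\qquad C=P_A[x_j^{2^t}:j\notin A]\supset T'.
\]
Call a subspace $Y\subset T$ \emph{stable} if it is graded by weight and closed under the action $*$ and under multiplication by $T'$. By \eqref{e:two}, the $C$-span $CY$ of a stable subspace is an $\cA$-submodule of $P_r$. This is a variant of the Singer construction (see \cite{lz,po}).

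\begin{lem}\label{l:flat}
{\rm i)} We have $D^{b2^t}P_r\subset CT$. For stable $Y$ the map $C\otimes_{T'}Y\to CY$ is bijective, and $Y\mapsto CY$ preserves intersections.

{\rm ii)} Let $Y'\subset Y$ be stable subspaces which coincide in all weights greater than $3bq$. Then a primitive of degree $n$ on $D^cCY$ which vanishes on $D^cCY'$ is zero.
\end{lem}

\begin{proof}
i) Let $C_e=P_A[y_j,x_j^{2^e}:j\notin A]$, so that $C_0=P_r$ and $C_t=CT$. The equation $y_j=V(x_j)$ shows that $Dx_j\in C_1$, and hence $D^{2^e}x_j^{2^e}\in C_{e+1}$. The module $C_e$ is spanned over $C_{e+1}$ by products of distinct elements $x_j^{2^e}$. So $D^{b2^e}C_e\subset C_{e+1}$, which gives the first assertion.

As $y_j^{2^t}$ is monic of degree $2^a$ in $x_j^{2^t}$, the ring $C$ is free of rank $2^{ab}$ over $P_A\otimes T'$. So $C\otimes_{T'}T$ is free of rank $2^{ab}$ over $P_A\otimes T$, and so is $P_r$. The image of $C\otimes_{T'}T$ in $P_r$ contains $D^{b2^t}P_r$ and thus has full rank. Hence $C\otimes_{T'}T\to P_r$ is injective. The rest follows because $C$ is free over $T'$.

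ii) Filtering $Y/Y'$ by weight, we may assume that it is spanned by one element $f$, of weight $B\le3bq$. By part i) and \eqref{e:two},
\[
D^cCY/D^cCY'\cong\Sigma^BD^{B+c}P_A\otimes_{P_A}C/(y_j^{2^t}:j\notin A)
\]
as $\cA$-modules. The partial products of $y_j^{2^t}=\prod_{w\in W_A}(x_j+w)^{2^t}$ filter $P_A[x_j^{2^t}]/(y_j^{2^t})$. The layer belonging to $w$ is isomorphic to $\prod_{w'<w}(w+w')^{2^t}P_A$. Tensoring over $P_A$, we find that the module above is filtered with layers $\Sigma^BuP_a$, where the multiplicities of $u$ lie between $B+c$ and $B+c+b2^t$. By \eqref{e:size}, Lemma \ref{l:top} applies to these layers.
\end{proof}

For a stable subspace $Y$, with components $Y_B$ of weight $B$, define
\[
Y^\circ=\cD^+*Y+\sum_{B\not\equiv n+a\ (\mathrm{mod}\ 2^t)}Y_B .
\]
The properties of $\cD$ recalled in Section \ref{s2} show that $Y^\circ$ is stable.

\begin{lem}\label{l:kill}
If $Y$ is stable, then every primitive $\lambda$ of degree $n$ on $D^qCY$ vanishes on $D^cCY^\circ$.
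\end{lem}

\begin{proof}
We have $V(Dz)=D^2\tilde V(z)$, where $\tilde V$ is an additive polynomial over $P_A$ with linear term $z$. Let $U$ be the inverse of $\tilde V$ under composition; it is an additive power series over $P_A$. For $j\ge0$, and with $\eta^{2^t}=0$, define
\[
g(z)=z+D\,U\big(\eta V(z)^{2^j}\big).
\]
This is an additive polynomial which satisfies the hypotheses of Lemma \ref{l:subst}. The substitution $f\mapsto f^g$ fixes $C$, and
\[
y_l^g=V(g(x_l))=y_l+\eta D^2y_l^{2^j}\qquad(l\notin A).
\]
We apply Lemma \ref{l:subst} to $D^qhf$, where $h\in C$ and $f\in Y_B$.

If $j\ge1$, then $\gamma_0=1$. By \eqref{e:milnor} for $T$, the coefficient of $\eta^{2^e}$ in $f^g$ is $D^{2^{e+1}}(P^e_j*f)$. Hence
\[
\lambda\big(D^{q+2^{e+1}}h\,(P^e_j*f)\big)=0\qquad(e<t).
\]
These $P^e_j$ generate $\cD$, so $\lambda$ vanishes on $D^cC(\cD^+*Y)$.

If $j=0$, then $\gamma_0=1+\eta D^2$ and $f^g=\gamma_0^Bf$. So $\lambda$ kills $(\gamma_0^B-\gamma_0^{n+a})D^qhf$. Suppose that $B\not\equiv n+a\pmod{2^t}$, and let $2^e$ be the largest power of 2 dividing $B-n-a$. Then $e<t$, and the coefficient of $\eta^{2^e}$ gives $\lambda(D^{q+2^{e+1}}hf)=0$. Hence $\lambda$ vanishes on $D^cCY_B$.
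\end{proof}

Consider now the following ideals of $T$, all of which are stable:
\[
\fd=\Delta(y_j:j\notin A)^2\,T,\qquad \fq=\sum_{j\notin A}y_j^qT,\qquad \fb=\fd+\fq .
\]
The ideal $\fq$ contains all elements of weight at least $bq$.

\begin{lem}\label{l:low}
{\rm i)} $T=\fb+T^\circ$.

{\rm ii)} The subspaces $\fb^\circ\subset T^\circ$ coincide in all weights greater than $3bq$.
\end{lem}

\begin{proof}
This proof takes place in $T$, and we omit the symbol $*$. We first show that
\begin{equation}\label{e:low}
T_B\subset E:=\fd+\sum_{0<i<2^{t-2}}Sq^iT\qquad\text{if }B\equiv n+a\pmod{2^s}.
\end{equation}
By \eqref{e:size}, $T_B$ is spanned by products $zh^{2^s}$ in which $z$ has weight $B'<2^{t-2}$ and $B'\equiv n+a\pmod{2^s}$. We show that all such products lie in $E$, by induction on $B'$. As $B'+b-1\equiv n+r-1\pmod{2^s}$, the choice of $s$ gives
\[
\alpha(B'+b-1)\ge b+\ell>b-1+\log_2(2b).
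\]
By Theorem \ref{t:wood}, $z$ is congruent modulo $\fd$ to a sum of terms $Sq^i(z_i)$ with $0<i\le B'$. The Cartan formula gives
\[
Sq^i(z_i)h^{2^s}=Sq^i\big(z_ih^{2^s}\big)+\sum_{l>0}Sq^{i-l2^s}(z_i)\,(Sq^lh)^{2^s}.
\]
The first term lies in $E$. The others do so by induction, since $Sq^{i-l2^s}(z_i)$ has weight $B'-l2^s$. This proves \eqref{e:low}. Part i) follows, because $Sq^i\in\cD$ for $i<2^t$.

For part ii), let $B>3bq$. If $B\not\equiv n+a\pmod{2^t}$, then $T_B\subset\fb^\circ$. So assume that $B\equiv n+a\pmod{2^t}$. We must show that $\Theta f\in\cD^+\fb$ whenever $\Theta\in\cD^+$ and $f\in T$ are homogeneous and $\Theta f$ has weight $B$. This is clear if $f$ has weight at least $bq$. We may therefore assume that $\deg\Theta>2bq$.

Let $\mathcal I$ be the span of the products $\Theta'\Theta''$ with $\Theta'\in\cD^+$, $\Theta''\in\cD$ and $\deg\Theta''\ge bq$. Then $\mathcal IT\subset\cD^+\fb$. In the basis of $\cD$ described in Section \ref{s2}, every product of degree greater than $2bq$ with at least two factors lies in $\mathcal I$. So $\cD/\mathcal I$ vanishes in degrees greater than $2bq$, except in the degrees $2^l-2^e$ with $e<t$, where it is spanned by $P^e_{l-e}$.

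The element $\xi_{l-e}^{2^e}$ vanishes on $\mathcal I$. Indeed, for $\Theta'\in\cD^+$ a nonzero term in \eqref{e:copr} has $e+i<t$, and this forces $\deg\Theta''<2^t\le bq$. If $e<t-1$, then \eqref{e:copr} also shows that $\xi_{l-e}^{2^e}$ takes the value 1 on $P^{t-1}_{l-t+1}P^e_{t-1-e}$. Hence
\[
P^e_{l-e}\equiv P^{t-1}_{l-t+1}P^e_{t-1-e}\pmod{\mathcal I}.
\]

It remains to treat the case $\Theta=P^{t-1}_{l-t+1}$, of degree $2^l-2^{t-1}>2bq$. The weight of $f$ is then congruent to $n+a$ modulo $2^{t-1}$, so $f\in E$ by \eqref{e:low}. Clearly $\Theta\fd\subset\cD^+\fb$. For $0<i<2^{t-2}$, the degree of $\Theta Sq^i$ lies strictly between $2^l-2^{t-1}$ and $2^l-2^{t-2}$. It is not of the form $2^{l'}-2^e$ with $e<t$, and so $\Theta Sq^i\in\mathcal I$. Thus $\Theta f\in\cD^+\fb$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:local}]
By \eqref{e:coset}, $\Delta_r=D\,\Delta(y_j:j\notin A)$ and $D^qy_j^q\in I_b$. So $\theta$ is defined on $D^qC\fd$ and $\psi$ is defined on $D^qC\fq$. They agree on $D^cC\fd\fq\subset\Delta_r^2I_b$.

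The generator of $\fd$ has weight less than $2^{b+1}\le q$, so $\fd\fq$ and $\fd\cap\fq$ coincide in all weights greater than $3bq$. By Lemma \ref{l:flat}, $\theta$ and $\psi$ agree on $D^cC(\fd\cap\fq)=D^cC\fd\cap D^cC\fq$. Together they define a primitive $\lambda$ on $D^cC\fb$.

Apply Lemma \ref{l:kill} to $\theta$ and to $\psi$. Since $\fb^\circ=\fd^\circ+\fq^\circ$, it shows that $\lambda$ vanishes on $D^cC\fb^\circ$. By Lemmas \ref{l:low}\,ii) and \ref{l:flat}, $\lambda$ then vanishes on
\[
D^cC(\fb\cap T^\circ)=D^cC\fb\cap D^cCT^\circ .
\]
So we can extend $\lambda$ by zero on $D^cCT^\circ$. By Lemma \ref{l:low}\,i), the result is a primitive on $D^cCT$.

Finally, Lemma \ref{l:flat}\,i) and \eqref{e:size} give $D^{2q}P_r\subset D^cCT$, and therefore also
\[
D^{2q}\Delta_r^2P_r\subset D^cC\fd,\qquad D^{2q}y_j^qP_r\subset D^cC\fq .
\]
The restriction $\phi_A$ of $\lambda$ to $D^{2q}P_r$ has the required properties.
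\end{proof}

This completes the proofs of Proposition \ref{p:ext} and Theorem \ref{t:main}.

\begin{thebibliography}{99}

\bibitem{ch} M. C. Crabb and J. R. Hubbuck, \emph{Representations of the homology of $BV$ and the Steenrod algebra II}, Progr. Math. 136 (1996), 143--154.

\bibitem{ka} M. Kameko, \emph{Products of projective spaces as Steenrod modules}, PhD thesis, Johns Hopkins University, 1990.

\bibitem{lz} J. Lannes and S. Zarati, \emph{Sur les foncteurs d\'eriv\'es de la d\'estabilisation}, Math. Z. 194 (1987), 25--59.

\bibitem{ma} H. R. Margolis, \emph{Spectra and the Steenrod algebra}, North-Holland, 1983.

\bibitem{ms} D. M. Meyer and L. Smith, \emph{Poincar\'e duality algebras, Macaulay's dual systems, and Steenrod operations}, Cambridge Tracts in Math. 167, Cambridge University Press, 2005.

\bibitem{mi} J. Milnor, \emph{The Steenrod algebra and its dual}, Ann. of Math. 67 (1958), 150--171.

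\bibitem{mo} M. F. Mothebe, \emph{Generators of the polynomial algebra $\F[x_1,\dots,x_n]$ as a module over the Steenrod algebra}, PhD thesis, University of Manchester, 1997.

\bibitem{mu} H. M\`ui, \emph{Modular invariant theory and cohomology algebras of symmetric groups}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 22 (1975), 319--369.

\bibitem{na} T. N. Nam, \emph{$\cA$-g\'en\'erateurs g\'en\'eriques pour l'alg\`ebre polynomiale}, Adv. Math. 186 (2004), 334--362.

\bibitem{pe} F. P. Peterson, \emph{Generators of $H^*(\mathbb RP^\infty\times\mathbb RP^\infty)$ as a module over the Steenrod algebra}, Abstracts Amer. Math. Soc. 833 (1987), 55--89.

\bibitem{po} G. M. L. Powell, \emph{On unstable modules over the Dickson algebras, the Singer functors $R_s$ and the functors $\mathrm{Fix}_s$}, Algebr. Geom. Topol. 12 (2012), 2451--2491.

\bibitem{rs} J. Repka and P. Selick, \emph{On the subalgebra of $H_*((\mathbb RP^\infty)^n;\F)$ annihilated by Steenrod operations}, J. Pure Appl. Algebra 127 (1998), 273--288.

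\bibitem{su1} N. Sum, \emph{The negative answer to Kameko's conjecture on the hit problem}, Adv. Math. 225 (2010), 2365--2390.

\bibitem{su2} N. Sum, \emph{On the Peterson hit problem}, Adv. Math. 274 (2015), 432--489; arXiv:1412.3309.

\bibitem{su3} N. Sum, \emph{On the hit problem of rank five}, preprint, 2026, arXiv:2609.32475.

\bibitem{ww1} G. Walker and R. M. W. Wood, \emph{Young tableaux and the Steenrod algebra}, Geom. Topol. Monogr. 11 (2007), 379--397.

\bibitem{ww2} G. Walker and R. M. W. Wood, \emph{Flag modules and the hit problem for the Steenrod algebra}, Math. Proc. Cambridge Philos. Soc. 147 (2009), 143--171.

\bibitem{wwb} G. Walker and R. M. W. Wood, \emph{Polynomials and the mod $2$ Steenrod algebra}, Vols. 1 and 2, London Math. Soc. Lecture Note Ser. 441 and 442, Cambridge University Press, 2018.

\bibitem{wo} R. M. W. Wood, \emph{Steenrod squares of polynomials and the Peterson conjecture}, Math. Proc. Cambridge Philos. Soc. 105 (1989), 307--309.

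\end{thebibliography}
\end{document}
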